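\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Exceptional centres in the Baker--Gammel--Wills conjecture\\ for hyperelliptic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Pro}{{\mathbb P}^1}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\maketitle

\begin{abstract}
\noindent
The Baker--Gammel--Wills conjecture asks for a subsequence of diagonal Pad\'e approximants that converges
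locally uniformly in the disc of meromorphy. For hyperelliptic functions, versions of it were proved in general
position by Stahl and Suetin, while Buslaev found a counterexample. We prove that for every hyperelliptic
function the conjecture holds at all but finitely many points of expansion. No assumption is made on the genus,
the branch points or the poles. We also give a criterion at a given point of expansion which, in genus $g$,
allows up to $g$ independent rational relations among the periods of the Green's function.
The proofs use an intersection argument in a generalized Jacobian, in place of the density of an orbit. \\ \\
\noindent {\bf Keywords: Pad\'e approximant, spurious pole, hyperelliptic curve, generalized Jacobian.}
\end{abstract}

\section{Introduction}

The $n$th diagonal Pad\'e approximant to a function $f$ holomorphic near $z_0$ is the rational function
$[n/n]=P_n/Q_n$ determined by
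\begin{equation}\label{pade}
Q_n(z)f(z)-P_n(z)=O\big((z-z_0)^{2n+1}\big),\qquad \deg P_n,\ \deg Q_n\leq n,\quad Q_n\not\equiv0 .
\end{equation}
These approximants are the convergents of the continued fraction of $f$ in the variable $1/(z-z_0)$.
The main obstacle to their convergence is that they may have spurious poles, which bear no relation to the
singularities of $f$. In 1961, Baker, Gammel and Wills conjectured that this can always be remedied by discarding
some indices \cite{bgw}: if $f$ is meromorphic in a disc centred at $z_0$, then a subsequence of $[n/n]$
should converge to $f$ uniformly on each compact subset of the disc that contains no pole of $f$.
The conjecture stood for forty years, until Lubinsky disproved it with a Rogers--Ramanujan continued
fraction \cite{lubinsky}.

Much of the work on this problem has concerned algebraic functions, for which Stahl established convergence in
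capacity in an extremal domain \cite{stahl97}. The basic examples are the hyperelliptic functions
\begin{equation}\label{hyp}
f(z)=r_1(z)+r_2(z)\sqrt{F(z)},
\end{equation}
where $r_1,r_2$ are rational, $r_2\neq0$, and $F$ is a non-constant polynomial with simple roots.
The study of their spurious poles began with Dumas \cite{dumas}, for quartic $F$, and the role of the Jacobi inversion
problem in higher genus was brought out by Nuttall and Singh \cite{ns}. Stahl \cite{stahl96} and
Suetin \cite{suetin} proved versions of the conjecture for hyperelliptic functions under assumptions of general
position, which in \cite{suetin} are conditions on the periods of the complex Green's function.
(See \cite{khristoforov} for more on the elliptic case, and \cite{ay} for asymptotics with more general branching.)
However, some assumption is necessary, because of the following result of Buslaev \cite{buslaev}.

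\begin{thm}\label{bus}
There is a function of the form (\ref{hyp}), with $\deg F=6$ and holomorphic at $z_0=0$, for which the
Baker--Gammel--Wills conjecture is false.
\end{thm}

This leaves the problem of how often the conjecture can fail for a given hyperelliptic function, as the
point of expansion varies. General position does not decide this. In positive genus, the points at which the periods
satisfy a rational relation fill out infinitely many curves, and for real $F$ they include the whole real axis.
In this paper we show that the conjecture can fail at only finitely many points (Theorem \ref{main}).
By Theorem \ref{bus}, the finite exceptional set cannot be removed from the statement.

In section \ref{green} we introduce the Green's function and state the main theorem, along with a criterion that
applies at an individual point (Theorem \ref{crit}); the proofs of both are deferred until section \ref{tori}.
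Section \ref{jac} describes the generalized Jacobian that we need. The fact that a step of a
hyperelliptic continued fraction is a translation on a Jacobian is classical (see \cite{ar}), and generalized
Jacobians were used in this connection by Zannier \cite{zannier}. In section \ref{limits} we follow the approach
of \cite{ns,stahl96,suetin}, tracking the zeros of the remainder on the curve, but in a form that
allows the two branches of $f$ to meet anywhere and to any order. This reduces convergence to the question of
whether a coset of a compact group contains a divisor that avoids a given disc.

The new ingredients are in section \ref{tori}. There we show, by a degree argument, that such a divisor exists as soon as the
group has half the real dimension of the Jacobian. We then show that a limit of the groups belonging to infinitely
many distinct points of expansion always has at least this dimension. A local calculation with derivatives is given in
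an appendix. Algebraic functions of degree greater than two are not treated here.

\section{Hyperelliptic functions and their Green's functions}\label{green}

Let $\cC$ be the compact Riemann surface of $y^2=F(z)$, of genus $g\geq0$, with the involution
$\iota(z,y)=(z,-y)$. The $2g+2$ fixed points of $\iota$ are called ramification points, and their images in
$\Pro$ branch points. We fix a ramification point $p_0$. The function (\ref{hyp}) is meromorphic on $\cC$, and
differs from $f^\iota=f\circ\iota$.

A \textit{centre} is an unramified point $a\in\cC$ at which $z$ and $f$ are finite. It determines a germ of $f$ at
$z_0=z(a)$, and hence the approximants (\ref{pade}). By a \textit{lifted disc} we mean one of the two components
$U$ of $z^{-1}(\cD)$, where $\cD\subset\Pro$ is an open disc, bounded by a circle of the Riemann sphere,
that contains no branch point. The map $z$ is a homeomorphism from $\overline U$ to $\overline\cD$.
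We say that $a$ is \textit{good} if, for every lifted disc $U\ni a$, some subsequence of the approximants
at $a$ converges to $f$ locally uniformly in $U$, in the spherical metric. Since $f$ is branched at every
branch point, a disc of meromorphy of the germ lifts to such a $U$. Thus the Baker--Gammel--Wills conjecture
holds at every good centre.

\begin{thm}\label{main}
For every function of the form (\ref{hyp}), all but finitely many centres are good.
\end{thm}

We shall use some standard facts about differentials of the third kind (see \cite{fk}).
For each divisor $E$ of degree zero on $\cC$ there is a unique differential $\omega_E$ with at most simple poles,
residue divisor $E$ and purely imaginary periods. These satisfy the reciprocity law
\begin{equation}\label{recip}
\re\int_{p'}^{p}\omega_{q-q'}=\re\int_{q'}^{q}\omega_{p-p'} .
\end{equation}
Away from its poles, $\omega_{q-q'}(p)$ is real analytic in $(p,q)$ and harmonic in $q$. In a local
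coordinate $t$ its singular part along $p=q$ is $\rd t(p)/(t(p)-t(q))$. The function
$$
\Phi_E=\exp\int\omega_E ,
$$
defined up to a constant factor, is meromorphic on the universal cover of $\cC$, has divisor $E$, and is multiplied
by constants of modulus one under deck transformations. We call such functions \textit{multiplicative}. Every
non-zero meromorphic function $h$ on $\cC$ is multiplicative, since $\rd h/h=\omega_{\dv h}$.

We abbreviate $\omega_{a-\iota a}$ to $\omega_a$, so that $\iota^*\omega_a=-\omega_a$, and define the Green's function
\begin{equation}\label{gdef}
G(a,q)=-\re\int_{p_0}^q\omega_a=-\frac12\re\int_{\iota q}^q\omega_a .
\end{equation}
It is symmetric, by (\ref{recip}), and changes sign when $\iota$ is applied to either variable. For unramified $a$
it is harmonic in $q\neq a,\iota a$, and tends to $+\infty$ at $a$ and to $-\infty$ at $\iota a$.

The two branches of $f$ meet on the finite set
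$$
\Sigma=\{\,p\in\cC:\ f(p)=f(\iota p)\in\Pro\,\}.
$$
For $p\in\Sigma$ let $m(p)$ be the order of vanishing of $f-f^\iota$ at $p$, or that of $1/f-1/f^\iota$ if $f(p)=\infty$.
Then $m(\iota p)=m(p)$, and every ramification point lies in $\Sigma$, with $m$ odd. Given a centre $a$, let
\begin{equation}\label{nodes}
p_1,\iota p_1,\ \ldots,\ p_k,\iota p_k
\end{equation}
be the unramified points $p\in\Sigma$ for which $G(a,p)=0$ and $m(p)$ is odd. Choose a basis
$\gamma_1,\ldots,\gamma_{2g}$ of $H_1(\cC,\Z)$ and paths $\gamma_{2g+i}$ from $\iota p_i$ to $p_i$, and
define the real numbers
\begin{equation}\label{theta}
\theta_j=\frac{1}{2\pi\ri}\int_{\gamma_j}\omega_a,\qquad j=1,\ldots,2g+k .
\end{equation}
Finally, call $a$ \textit{regular} if $\omega_a$ does not vanish at any $p\in\Sigma$ with $G(a,p)=0$ and $m(p)\geq2$.

\begin{thm}\label{crit}
A regular centre is good if the numbers $1,\theta_1,\ldots,\theta_{2g+k}$ satisfy at most $g$ independent linear
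relations over $\Q$.
\end{thm}

\begin{exa}
{\bf The square root of a quartic:} For $f=y$ with $\deg F=4$, the set $\Sigma$ consists of the four ramification points,
where $m=1$, and the two points at infinity, where $m=2$. Hence $k=0$ for every centre. By Theorem \ref{crit}, a
regular centre can only be exceptional if both $\theta_1$ and $\theta_2$ are rational, that is, if $a-\iota a$ is a
torsion class. Such centres are dense in $\cC$, but Theorem \ref{main} shows that all except finitely many of them
are good as well.
\end{exa}

\begin{exa}
{\bf Real centres:} If $F$ and $z(a)$ are real, then complex conjugation either fixes the class of $a-\iota a$ or
changes its sign. Its multiples then lie in a subgroup of the Jacobian of real dimension $g$, so there are at least $g$
relations among $1,\theta_1,\ldots,\theta_{2g}$. This is exactly the number allowed by Theorem \ref{crit}.
\end{exa}

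We need two properties of $G$. The first corresponds to the familiar fact that a set of minimal capacity lies in the
convex hull of the branch points, and we include a direct proof.

\begin{lem}\label{hull}
If $U$ is a lifted disc containing $a$, then $G(a,q)>0$ for all $q\in U$.
\end{lem}
\begin{proof}
Choose a coordinate $x$ on $\Pro$ in which $z(a)$ is the origin and $z(U)$ is the unit disc, and let $u(x)$ be the
restriction of $G(a,\cdot)$ to $U$. Then $u+\log|x|$ is harmonic for $|x|<1$. Also $|G(a,\cdot)|$ descends to a
continuous subharmonic function $v$ on $\Pro\setminus\{0\}$.

Suppose that $u$ has a zero, and let $x_0$ be one of least modulus $r<1$. The function
$$
v(r^2/\bar x)+\log(r/|x|)-u(x)
$$
is subharmonic for $|x|<r$ and vanishes for $|x|=r$, so it is non-positive. At $x=x_0e^{-t}$, for small $t>0$, this gives
$$
u(x_0e^{-t})\geq|u(x_0e^{t})|+t .
$$
Since $u(x_0e^{-t})=\mu t+O(t^2)$ for some real $\mu$, we obtain $\mu\geq|\mu|+1$, which is absurd.
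\end{proof}

In the next proof, and again in section \ref{tori}, we use the fact that an infinite compact real analytic subset of a
surface contains a non-constant analytic arc. This holds because such a set is a finite union of analytic
submanifolds \cite{bm}.

\begin{lem}\label{reg}
All but finitely many centres are regular.
\end{lem}
\begin{proof}
Fix $p\in\Sigma$ and a local coordinate $t$ vanishing at $p$, with $t\circ\iota=-t$ if $p$ is ramified. It suffices to show that
$\psi(a)=(\omega_a/\rd t)(p)$ has finitely many zeros. This is a single-valued, complex harmonic function on
$\cC\setminus\{p,\iota p\}$, with $\psi\circ\iota=-\psi$. Near $p$ it differs by a harmonic function from $-1/t$, or from
$-2/t$ if $p$ is ramified. Hence its zero set is compact, and
$$
\rd\psi=\eta_1+\overline{\eta_2},
$$
where $\eta_1$ is a meromorphic differential with a double pole at $p$, and $\eta_2$ is holomorphic on $\cC$.

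If there are infinitely many zeros, then $\eta_1+\overline{\eta_2}$ vanishes along an arc. This forces $\eta_2\neq0$, and the
non-constant function $\phi=\eta_1/\eta_2$ has modulus one on the arc. Let $\overline\cC$ be the conjugate Riemann surface,
on which $\overline\phi$ is meromorphic and $\overline{\eta_2}$ is holomorphic. The diagonal copy of the arc lies in the
algebraic curve
$$
\{\,(q,q')\in\cC\times\overline\cC:\ \phi(q)=1/\overline{\phi(q')}\,\}.
$$
Let $Y$ be the normalization of a component that contains a subarc. The projections $\pi_1,\pi_2$ of $Y$ to the two
factors are non-constant, hence surjective. The meromorphic differential $\pi_1^*\eta_1+\pi_2^*\overline{\eta_2}$ vanishes
along an arc of $Y$, so it is identically zero. This is impossible, since the first summand has a pole and the second has none.
\end{proof}

\section{The generalized Jacobian}\label{jac}

In this section $S=\{p_1,\iota p_1,\ldots,p_k,\iota p_k\}$ is any set of $k\geq0$ distinct unramified pairs. We put
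$$
\cC_S=\cC\setminus S,\qquad N=g+k,
$$
and take $\gamma_1,\ldots,\gamma_{2g+k}$ as before. For $V\subset\cC$, the set of effective divisors of degree $N$
supported in $V$ is denoted by $V^{(N)}$.

The generalized Jacobian of the curve obtained by joining each $p_i$ to $\iota p_i$ (see \cite{serre}) can be written in
real coordinates as
$$
\cJ=U(1)^{2g}\times(\C^*)^k=\T\times\R^k,\qquad \T=U(1)^{2g+k},
$$
which has real dimension $2N$. We write its group law additively. The class of a divisor $E$ of degree zero on $\cC_S$ is
$$
[E]=\Big(\exp\int_{\gamma_j}\omega_E\Big)_{j=1,\ldots,2g+k}\in\cJ .
$$
Here the paths are deformed to avoid $E$, and the result does not depend on how this is done because the residues are
integers. So the coordinates of $[E]$ are the multipliers of $\Phi_E$ and the ratios $\Phi_E(p_i)/\Phi_E(\iota p_i)$,
the latter taken between branches joined along $\gamma_{2g+i}$.

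The Abel map is $A(q)=[q-p_0]$, extended additively to all divisors on $\cC_S$. As $q+\iota q-2p_0$ is the divisor of a
function of $z$, we have
\begin{equation}\label{odd}
A(q)+A(\iota q)=0,\qquad [q-\iota q]=2A(q).
\end{equation}
Moreover, by (\ref{recip}), the component of $A(q)$ in $\R^k$, formed by the logarithms of the moduli, is
\begin{equation}\label{mod}
-\big(G(p_1,q),\ldots,G(p_k,q)\big).
\end{equation}

Let $\Omega$ be the space of differentials that are holomorphic on $\cC_S$ and have at most simple poles on $S$, with
opposite residues at $p_i$ and $\iota p_i$. It has complex dimension $N$.

\begin{lem}\label{abel}
The map $A:\cC_S\to\cJ$ is real analytic, and has the following properties.
\begin{enumerate}
\item[(i)] Let $K$ be a point, or the closure of a lifted disc disjoint from $S$. Then $A$ induces a surjection
$H_1(\cC_S\setminus K,\Z)\to H_1(\cJ,\Z)$.
\item[(ii)] There is an injective $\R$-linear map $\xi\mapsto\eta_\xi$, from the translation-invariant real $1$-forms
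on $\cJ$ to $\Omega$, such that $A^*\xi=\re\eta_\xi$.
\end{enumerate}
\end{lem}
\begin{proof}
The integral $\int_{\gamma_j}\omega_{q-p_0}$ is harmonic in $q$ off $\gamma_j$, and its kernel has a Cauchy singularity.
So it jumps by $\pm2\pi\ri$ across $\gamma_j$, and its exponential is real analytic on $\cC_S$. For $j=2g+i$ it differs by
a harmonic function from $\log t$ near $p_i$, and from $-\log t$ near $\iota p_i$, where $t$ is a local coordinate.

It follows that the winding number of the $j$th coordinate of $A$ along a loop is, up to sign, the intersection number of
the loop with $\gamma_j$. Since $K$ is a point or a closed disc, each class in $H_1(\cC,\Z)$ is represented in
$\cC_S\setminus K$. Also, at least one of $p_i,\iota p_i$ lies outside $K$, and a small loop around that point has
intersection number $\pm1$ with $\gamma_{2g+i}$ and zero with the other $\gamma_j$. As the intersection form of $\cC$ is
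unimodular, this proves (i).

The same description shows that $A^*\xi=\re\eta_\xi$ with $\eta_\xi\in\Omega$. If $\eta_\xi=0$, then $\xi$ has zero periods,
by (i), so it comes from $\R^k$. The singularities of the functions in (\ref{mod}) then show that $\xi=0$.
\end{proof}

An effective divisor $D$ is called \textit{reduced} if there is no point $q$ with $D\geq q+\iota q$. This is an open
condition on $D$.

\begin{lem}\label{unique}
Let $D\in\cC_S^{(N)}$ be reduced, and let $h$ be meromorphic on $\cC$, with $\dv h\geq-D$ and $h(p_i)=h(\iota p_i)$ for
all $i$. Then $h$ is constant. Consequently $A:\cC_S^{(N)}\to\cJ$ is injective and open on the set of reduced divisors.
\end{lem}
\begin{proof}
Suppose that $D$ contains $r$ ramification points, each necessarily with multiplicity one. Then $h-h^\iota$ has at most
$2(N-r)+r=2N-r$ poles. It vanishes on $S$ and at the other ramification points, which gives at least
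$2k+2g+2-r=2N+2-r$ zeros. Hence $h=h^\iota$ is a function of $z$, and it has no poles because $D$ is reduced.

If $A(D')=A(D)$, then this applies to $h=\Phi_{D'-D}$, giving $D'=D$. Openness follows from invariance of domain, since
$\cC_S^{(N)}$ and $\cJ$ are manifolds of the same dimension.
\end{proof}

Whenever $A(a)\in\T$, we write $T_a$ for the closure of the group generated by $2A(a)$. It is a compact subgroup of $\T$,
and each of its elements is the limit of $2nA(a)$ along some sequence of integers $n\to+\infty$.

\section{Limits of the Pad\'e remainders}\label{limits}

We begin with a normalization. If $b\neq f(a)$ and $(P_n,Q_n)$ satisfies (\ref{pade}), then $(Q_n,P_n-bQ_n)$ satisfies
the same conditions for the function $1/(f-b)$. Replacing $f$ by this function changes neither $\Sigma$ and $m$, nor
the spherical convergence of the approximants. By choosing $b\notin f(\Sigma)$, we may therefore assume that
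\begin{equation}\label{norm}
f\ \text{is finite on}\ \Sigma .
\end{equation}
Let $Z$ be the divisor of poles of $f$, of degree $d$. By (\ref{norm}), the supports of $Z$ and $\iota Z$ are disjoint from
each other and from $\Sigma$. So the function $\Delta=f-f^\iota$ satisfies
\begin{equation}\label{delta}
\dv\Delta=\sum_{p\in\Sigma}m(p)\,p-Z-\iota Z,\qquad \sum_{p\in\Sigma}m(p)=2d .
\end{equation}

The \textit{type} of a centre $a$ is the list of signs ($+$, $0$ or $-$) of $G(a,p)$ for $p\in\Sigma$. There are only
finitely many types. The type determines the set $S$ of points (\ref{nodes}), and with it the group $\cJ$. By (\ref{mod}),
every centre of this type has $A(a)\in\T$. The type also determines the divisor
$$
W=\sum_{p\in\Sigma,\ G(a,p)<0}m(p)\,p+\sum_{p\in\Sigma,\ G(a,p)=0}\Big\lfloor\frac{m(p)}2\Big\rfloor\,p .
$$
The second sum contains exactly $2g+2+2k$ points with $m(p)$ odd, so from (\ref{delta}) we find
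$\deg W=d-1-N$. Thus we can introduce the multiplicative function
$$
\Psi=\Phi_{W-Z+(N+1)p_0}.
$$

When working near a point $p$, we choose lifts of $p$ and $\iota p$ to the universal cover. For any multiplicative
function $u$, these give branches of $u$ and of $u^\iota=u\circ\iota$ near $p$. If $p$ is ramified then we take the two lifts to
be equal, and if $p=p_i$ we take them to be joined along $\gamma_{2g+i}$. Writing $m(p_i)=2\kappa_i+1$, we define
$c\in\cJ$ by
\begin{equation}\label{cdef}
c_j=(\text{multiplier of }\Psi\text{ along }\gamma_j)^{-1}\quad(j\leq2g),\qquad
c_{2g+i}=(-1)^{\kappa_i}\,\frac{\Psi^\iota}{\Psi}(p_i).
\end{equation}
The last ratio is finite and non-zero, as both functions vanish to order exactly $\kappa_i$. Note that $c$ depends
only on $f$ and the type.

\begin{propn}\label{conv}
Assume (\ref{norm}). Let $a$ be a regular centre, and let $U\ni a$ be an open subset of $\cC$ on which $G(a,\cdot)>0$. If
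\begin{equation}\label{hit}
A(D)\in c-A(a)+T_a\qquad\text{for some }D\in(\cC_S\setminus\iota U)^{(N)},
\end{equation}
then a subsequence of the approximants at $a$ converges to $f$ locally uniformly in $U$, in the spherical metric.
\end{propn}

\begin{proof}
First we arrange that $D$ is reduced. If $D\geq q+\iota q$, replace this pair by $2a$. By (\ref{odd}) this adds
$2A(a)\in T_a$ to $A(D)$, so (\ref{hit}) still holds. It creates no new pair, since $\iota a\in\iota U$ does not occur in
$D$. After finitely many such steps $D$ is reduced. Now write
\begin{equation}\label{tau}
A(D)=c-A(a)-\tau,\qquad \tau\in T_a,
\end{equation}
and let $n\to\infty$ along a sequence for which $2nA(a)\to\tau$.

\medskip\noindent\textit{The normalized remainder.}
The functions $\hat P_n=P_n/(z-z_0)^n$ and $\hat Q_n=Q_n/(z-z_0)^n$ have poles only at $a$ and $\iota a$, of order at
most $n$. By (\ref{pade}), the non-zero function $R_n=\hat Q_nf-\hat P_n$ satisfies
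$$
\dv R_n\geq(n+1)a-n\,\iota a-Z .
$$
So with $\Phi=\Phi_{a-\iota a}$ we have $R_n=\Phi^ns_n$, where $s_n$ is multiplicative, with divisor $B_n+a-Z$ for some
effective $B_n$ of degree $d-1$. Pass to a subsequence along which $B_n\to B$, and scale $(P_n,Q_n)$ so that $s_n=1$ at a
fixed point of the universal cover that does not lie over $B+a+Z$. By the continuity of $\omega_E$ in $E$, and the
maximum principle, $s_n$ converges locally uniformly away from $Z$ to a multiplicative function $s$ with divisor $B+a-Z$.
Since $R_n$ is single-valued, the multiplier of $s$ along $\gamma_j$ is $\tau_j^{-1}$ for $j\leq2g$.

Near any point other than $\iota a$, put
$$
\Lambda=\Phi/\Phi^\iota,\qquad P_n^*=\hat P_n/(\Phi^\iota)^n,\qquad Q_n^*=\hat Q_n/(\Phi^\iota)^n .
$$
These functions are holomorphic there, even at $a$, where $\Phi^\iota$ has a simple pole. Also
$|\Lambda|=e^{-2G(a,\cdot)}$ and $\rd\log\Lambda=2\omega_a$. Solving for $\hat P_n$ and $\hat Q_n$ in terms of $R_n$ and
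$R_n^\iota$ gives
\begin{equation}\label{pq}
\Delta\,Q_n^*=\Lambda^ns_n-s_n^\iota,\qquad \Delta\,P_n^*=\Lambda^ns_nf^\iota-s_n^\iota f .
\end{equation}

\medskip\noindent\textit{Zeros forced on $\Sigma$.}
Let $p\in\Sigma$ with $G(a,p)\geq0$. Near $p$ both $s_n$ and $s_n^\iota$ are holomorphic, and by (\ref{pq})
\begin{equation}\label{match}
s_n^\iota-\Lambda^ns_n\quad\text{vanishes to order at least }m(p)\text{ at }p.
\end{equation}
If $G(a,p)>0$, then $\Lambda^n\to0$ uniformly near $p$, so $s$ vanishes to order at least $m(p)$ at $\iota p$.

If $G(a,p)=0$ and $m(p)\geq2$, then regularity means that $t=\log(\Lambda/\Lambda(p))$ is a local coordinate at $p$. In this
coordinate $\Lambda^n=\Lambda(p)^ne^{nt}$, with $|\Lambda(p)|=1$. By Lemma A in the appendix, both $s$ and $s^\iota$ vanish to
order at least $\lfloor m(p)/2\rfloor$ at $p$. For $p=p_i$ we have $\Lambda(p_i)^n\to\tau_{2g+i}$, and the same lemma
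shows that
\begin{equation}\label{lead}
s^\iota-(-1)^{\kappa_i}\tau_{2g+i}\,s\quad\text{vanishes to order at least }\kappa_i+1\text{ at }p_i.
\end{equation}
When $m(p_i)=1$, this follows directly from (\ref{match}). Altogether we have $\dv s\geq W+a-Z$.

\medskip\noindent\textit{The remaining zeros.}
Consider the function
$$
h=\frac{s}{\Psi\,\Phi_{a-p_0}\,\Phi_{D-Np_0}} .
$$
The denominator has divisor $D+W+a-Z$, so $\dv h\geq-D$. The first $2g$ coordinates of (\ref{tau}) say that $h$ has
trivial multipliers, so it is meromorphic on $\cC$. The last $k$ coordinates, together with (\ref{cdef}) and
(\ref{lead}), say that $h(p_i)=h(\iota p_i)$. By Lemma \ref{unique}, $h$ is a constant, which is non-zero. Hence
\begin{equation}\label{divs}
\dv s=D+W+a-Z .
\end{equation}

\medskip\noindent\textit{Convergence.}
On a small disc around any point of $U$ we have $\Lambda^n\to0$. Therefore (\ref{pq}) gives
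$$
Q_n^*\to Q^*=-s^\iota/\Delta,\qquad P_n^*\to fQ^* .
$$
The convergence is locally uniform off a finite set, and so throughout the small disc by the maximum principle.
Since $D$ avoids $\iota U$, the formulae (\ref{delta}) and (\ref{divs}) show that the divisor of $Q^*$ coincides with $Z$
there. Thus $Q^*$ and $fQ^*$ have no common zero, and $P_n/Q_n=P_n^*/Q_n^*$ converges to $f$ locally uniformly in the
spherical metric.
\end{proof}

\begin{remark}
Outside a countable union of analytic curves and points, a centre is regular, has $k=0$, and has $T_a=\cJ$. For the last
property, note that by Lemma \ref{abel}(ii) no non-trivial character of $\cJ$ is constant on $2A(\cC)$. At such a
centre (\ref{hit}) is automatic, and one may take $U$ to be the whole set where $G(a,\cdot)>0$. This is a result of general
position, of the same kind as those in \cite{stahl96,suetin}. It is the other centres that require a further argument.
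\end{remark}

\section{Subtori and exceptional centres}\label{tori}

We return to the setting of section \ref{jac}. The complement of a disc carries all of the first homology of $\cJ$, and the
next result exploits this to intersect a coset with a cycle made up of divisors that avoid the disc.

\begin{propn}\label{degree}
Let $K$ be a point, or the closure of a lifted disc disjoint from $S$. If $T\subset\T$ is a closed subgroup of dimension
at least $N$, then every coset of $T$ in $\cJ$ contains $A(D)$ for some $D\in(\cC_S\setminus K)^{(N)}$.
\end{propn}
\begin{proof}
We may replace $T$ by its identity component. Then the quotient map has the form
$$
\Pi:\ \cJ\to\cJ/T\cong U(1)^r\times\R^k,\qquad r=2g+k-\dim T\leq g .
$$
By Lemma \ref{abel}(i), there are loops $\alpha_1,\ldots,\alpha_r:U(1)\to\cC_S\setminus K$ whose images under $\Pi\circ A$
form a basis of $H_1(\cJ/T,\Z)$. The surface $\cC_S\setminus K$ is connected, and no point of $S$ is interior to $K$. So for
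$i=1,\ldots,k$ there is a path $\beta_i:\R\to\cC_S\setminus K$ that tends to $p_i$ at $-\infty$ and to $\iota p_i$ at
$+\infty$. Fix $q_0\in\cC_S\setminus K$, and define a map from $U(1)^r\times\R^k$ to itself by
$$
\Xi(w,t)=\Pi\circ A\Big(\sum_{j=1}^r\alpha_j(w_j)+\sum_{i=1}^k\beta_i(t_i)+(g-r)q_0\Big).
$$
The divisor in brackets belongs to $(\cC_S\setminus K)^{(N)}$, so it suffices to show that $\Xi$ is surjective.

By (\ref{mod}), the $i$th real coordinate of $\Xi$ is the sum of a bounded function and $-G(p_i,\beta_i(t_i))$, and the latter
tends to $\pm\infty$ as $t_i\to\pm\infty$. Hence $\Xi$ is proper, and it stays proper during the linear homotopy that
replaces these coordinates by $t_i$. In the $U(1)^r$ component we may then contract $t$ to $0$, without affecting
properness. Thus $\Xi$ is properly homotopic to a map $(w,t)\mapsto(\Xi_0(w),t)$, where $\Xi_0$ induces an isomorphism
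on $H_1(U(1)^r,\Z)$. It therefore has degree $\pm1$, and is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Normalize $f$ as in (\ref{norm}), choosing $b\neq f(a)$. By (\ref{theta}) and (\ref{odd}), the coordinates of $2A(a)$ are
$e^{2\pi\ri\theta_j}$. So by Kronecker's theorem the hypothesis means that $\dim T_a\geq(2g+k)-g=N$.
Let $U\ni a$ be a lifted disc. By Lemma \ref{hull}, $G(a,\cdot)$ is positive on $U$ and negative on $\iota U$, so $\iota U$
is disjoint from $S$. Proposition \ref{degree} with $K=\overline{\iota U}$ gives (\ref{hit}), and Proposition \ref{conv}
completes the proof.
\end{proof}

There may be infinitely many centres at which $T_a$ is too small for this argument, or even finite. To deal with these, we
apply Proposition \ref{degree} to a limit of the groups $T_a$ instead.

\begin{propn}\label{finite}
Let $L\subset\cJ$ be compact. Among the unramified points $a\in\cC_S$ with $A(a)\in\T$, all but finitely many have the
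following property: for every $x\in L$ and every lifted disc $U\ni a$, the coset $x+T_a$ contains $A(D)$ for some
$D\in(\cC_S\setminus\iota U)^{(N)}$.
\end{propn}
\begin{proof}
There is nothing to prove if $N=0$. Otherwise, suppose that the property fails for a sequence of triples
$(a_j,x_j,U_j)$ with the $a_j$ distinct. After passing to a subsequence, we may assume that $x_j\to x$, and that
$$
T_{a_j}\to T,\qquad \overline{\iota U_j}\to K
$$
in the Hausdorff metric, where $T$ is a closed subgroup of $\T$ and $K\subset\cC$ is compact.

\medskip\noindent\textit{The group $T$ has dimension at least $N$.}
The images of the groups $T_{a_j}$ in $\T/T$ shrink to the identity. A Lie group has no non-trivial subgroup in a small
enough neighbourhood of the identity, so $T_{a_j}\subset T$ for large $j$. Hence the real analytic set
$$
X=\{\,q\in\cC_S:\ 2A(q)\in T\,\}
$$
is infinite. It is compact, by (\ref{mod}), so it contains an analytic arc. Let $V\subset\Omega$ be the real subspace
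formed by the $\eta_\xi$, where $\xi$ runs over the invariant forms that vanish on $T$. By Lemma \ref{abel}(ii),
$\dim_\R V=2N-\dim T$, and $\re\eta$ vanishes along the arc for every $\eta\in V$. If $\eta\in V\cap\ri V$, then $\eta$
itself vanishes along the arc, so $\eta=0$. Since $\dim_\C\Omega=N$, it follows that $\dim_\R V\leq N$, that is,
$\dim T\geq N$.

\medskip\noindent\textit{The set $K$ is as in Proposition \ref{degree}.}
The closures of the discs $\cD_j=z(U_j)$ converge to a point or to a closed disc. They cannot converge to the whole sphere,
because every $\cD_j$ omits the same two branch points. In the first case $K$ is connected and lies in a fibre of $z$, so it
is a point.

In the second case, let $\cD$ be the interior of the limit. Each compact subset of $\cD$ lies in $\cD_j$ for large $j$, so
$\cD$ contains no branch point. Along a subsequence, one of its two lifts $U$ has the property that each of its compact
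subsets lies in $\iota U_j$ for large $j$. By Lemma \ref{hull} and (\ref{mod}), $\iota U_j$ is disjoint from $S$, and hence so is $U$.
A small disc around a point of $\overline\cD$ that is not a branch point meets $\cD_j$ in a connected set. So for large $j$,
the only lift of this small disc that meets $\iota U_j$ is the one that meets $U$. This shows that $K=\overline U$.

\medskip\noindent\textit{Return to the groups $T_{a_j}$.}
Proposition \ref{degree} now provides $D\in(\cC_S\setminus K)^{(N)}$ with $A(D)\in x+T$. The map $A$ need not be open at
$D$, so we first move to another point of the coset. Write $D$ as the sum of a reduced divisor $D_0$ and $\ell$ pairs of
the form $p+\iota p$. The set $X$ is infinite and invariant under $\iota$, while $K\cap\iota K$ contains only ramification
points. So there is an unramified $q\in X\setminus K$ such that $\iota q$ does not occur in $D_0$. Then
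$$
D'=D_0+2\ell\,q\in(\cC_S\setminus K)^{(N)}
$$
is reduced, and $A(D')=A(D)+2\ell A(q)\in x+T$.

Choose an open neighbourhood $\cal V$ of $D'$ in $\cC_S^{(N)}$ that consists of reduced divisors avoiding a fixed
neighbourhood of $K$. For large $j$, all of these divisors avoid $\iota U_j$. By Lemma \ref{unique}, $A({\cal V})$ is open
in $\cJ$. It meets $x+T$, so it meets $x_j+T_{a_j}$ for large $j$. This contradicts the choice of $(a_j,x_j,U_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $b\notin f(\Sigma)$ and discard the finitely many centres with $f(a)=b$, so that we may assume (\ref{norm}). By Lemma
\ref{reg} we may also discard the centres that are not regular. Since there are finitely many types, it is enough to
consider the centres of a single type, which fixes $S$, $\cJ$ and $c$. For each of these centres $A(a)\in\T$, so $c-A(a)$
lies in the compact set $L=c+\T$. By Proposition \ref{finite}, all but finitely many of them satisfy (\ref{hit}) for every
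lifted disc $U\ni a$. Those centres are good, by Lemma \ref{hull} and Proposition \ref{conv}.
\end{proof}

\begin{remark}
When $S$ is empty, one can take $L=\cJ$ in Proposition \ref{finite}. Hence there is a finite subset of $\cC$, depending only
on $F$, outside which every regular centre with $k=0$ is good, whatever the rational functions $r_1,r_2$ in (\ref{hyp}).
Being based on compactness, the proof gives no explicit bound for the number of exceptional centres. We also make no claim
that the number $g$ in Theorem \ref{crit} is the largest possible.
\end{remark}

\section*{Appendix: Matching derivatives across an exponential}

The following calculation was used in section \ref{limits}, at the points of $\Sigma$ where neither term in (\ref{match})
dominates the other.

\medskip\noindent\textbf{Lemma A.} \textit{Let $u_n\to u$ and $v_n\to v$ be holomorphic functions converging uniformly
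near $t=0$, as $n\to\infty$ along some sequence, and suppose that
$$
v_n(t)=\lambda_ne^{nt}u_n(t)+O(t^m),\qquad|\lambda_n|=1,
$$
for each $n$. Then $u$ and $v$ vanish to order at least $\lfloor m/2\rfloor$ at $0$. If $m=2\kappa+1$ and
$\lambda_n\to\lambda$, then also $v^{(\kappa)}(0)=(-1)^\kappa\lambda\,u^{(\kappa)}(0)$.}

\begin{proof}
Write $\partial=\rd/\rd t$. For $i+j\leq m-1$, applying $\partial^i(\partial-n)^j$ and setting $t=0$ gives
$$
\partial^i(\partial-n)^jv_n(0)=\lambda_n(\partial+n)^i\partial^ju_n(0).
$$
All derivatives of $u_n$ and $v_n$ converge at $0$, so this reads
$$
(-n)^j\big(v^{(i)}(0)+o(1)\big)=\lambda_nn^i\big(u^{(j)}(0)+o(1)\big).
$$
The choice $j=i+1$ yields $v^{(i)}(0)=0$ whenever $2i+2\leq m$, and the choice $i=j+1$ yields $u^{(j)}(0)=0$ whenever
$2j+2\leq m$. The last assertion is the case $i=j=\kappa$.
\end{proof}

\end{document}
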